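\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}{Condition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\EndProof}{\hfill$\Box$\medskip}

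\begin{document}
\begin{center}
{\Large\bf Brill-Noether duality on K3 surfaces\\
beyond the minimal first Chern class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\scriptsize\tableofcontents}

\section{Introduction}

A moduli space of stable sheaves on a K3 surface often has several symplectic
birational models, all with the same cohomology ring. One would like to describe
both the birational maps and the ring isomorphisms in terms of the sheaves.
Markman \cite{Ma1} did so for the maps arising in Brill-Noether theory, when the
first Chern class is minimal. We find the exact range in which his description
holds, and we compute the ring isomorphism for a large class of flops outside
that range.

Let $S$ be a complex projective K3 surface and
$\Lambda=\ZZ\oplus\Pic(S)\oplus\ZZ$ its algebraic Mukai lattice, with
$(r,c,s)^2=c^2-2rs$. Consider the reflections
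\[
\sigma(r,c,s)=(s,c,r),\qquad \tau(r,c,s)=(-s,c,-r).
\]
When $c$ is the class of a suitable linear system of minimal degree, Theorem 1 of
\cite{Ma1} lifts them to {\em stratified elementary transformations}. This means
that the Brill-Noether strata are Grassmannian bundles, that they are replaced by
their duals, and that the local model is the pair of Springer resolutions
\begin{equation}\label{eq-springer}
T^*G(k,\CC^m)\ \longrightarrow\ \overline{\mathcal N^k}\ \longleftarrow\
T^*G(k,(\CC^m)^*),\qquad 2k\le m,
\end{equation}
of the variety of square-zero matrices of rank at most $k$. Theorem 2 of
\cite{Ma1} is a Picard-Lefschetz formula: the isomorphism of cohomology rings is
induced by $\sum_k\Delta_k$, where $\Delta_k$ is the closure of the fiber product
of the two $k$-th strata. Markman raises the problem of treating other values of
$c$ and other reflections.

Throughout, $v\in\Lambda$ is primitive and $v^2>0$. Stability conditions belong to
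the component constructed in \cite{Br}. For generic $\zeta$, the moduli space
$M_\zeta(v)$ of stable objects is a projective irreducible symplectic manifold of
dimension $v^2+2$. Its birational class does not depend on $\zeta$, and the
Gieseker moduli spaces are among these models \cite{BM1,BM2}.

\bigskip\noindent
{\bf The range of Brill-Noether duality:}

On suitable birational models, minimality can be replaced by a divisibility
condition.

\begin{thm}\label{thm-duality}
Let $e\in\Lambda$ satisfy $e^2=-2$, let $\tau_e$ be the reflection in $e$, and
assume that the image of $v$ in $\Lambda/\ZZ e$ is primitive. Choose the sign of
$e$ so that $\chi:=\pair ve\ge0$. There are a stability condition $\zeta$ and a
spherical object $T$ of class $e$, which is a shift of $\OO_S$ if $e=\pm(1,0,1)$,
with the following properties. Set $M=M_\zeta(v)$, $W=M_\zeta(\tau_ev)$, and
\[
M^k=\{E\mid \hom(T,E)\ge k\},\qquad W^k=\{E\mid\hom(T,E)\ge\chi+k\}.
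\]
\begin{enumerate}
\item $M^k\setminus M^{k+1}$ and $W^k\setminus W^{k+1}$ are dual
$G(k,\chi+2k)$-bundles over the locus $\Hom(T,A)=0$ in $M_\zeta(v-ke)$.
\item The resulting birational map $M\dashrightarrow W$ is locally the product of
(\ref{eq-springer}) with a smooth germ. Blowing up the strict transforms of the
$M^k$, from the smallest to the largest, gives the same variety as blowing up
those of the $W^k$. All the centers are smooth.
\item If $\chi>0$, the isomorphism of cohomology rings is induced by
$\sum_k\Delta_k$.
\end{enumerate}
\end{thm}

For $\tau$, the hypothesis says that {\em no integer greater than $1$ divides both
$c$ and $r-s$}. It holds for every primitive $c$ on every K3 surface. It also
holds for the vector $(1,c,0)$ of the Abel-Jacobi map, whatever $c$ is. The case
of $\sigma$ follows by applying the derived dual.

The hypothesis is sharp. To say this precisely we use wall-crossing. By a
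{\em wall} for $v$ we mean a stability condition $\zeta_0$ whose central charge
$Z$ satisfies $Z(v)\in\RR_{>0}$, and for which the lattice
\[
H=\{u\in\Lambda\mid Z(u)\in\RR\}
\]
has rank two. This is a general point of a potential wall in the sense of
\cite{BM2}. Let $\A$ be the abelian category of $\zeta_0$-semistable objects of
phase $0$. Once a wall is fixed, {\em stable} means $\zeta_0$-stable. A class is
{\em effective} if it is the class of a non-zero object of $\A$.

Choose a surjection $\theta:H\to\ZZ$ with kernel $\ZZ v$. The moduli spaces
$M_\pm$ on the two sides of the wall parametrize the objects $E\in\A$ of class $v$
with $\pm\theta(E')<0$ for all subobjects $0\ne E'\ne E$. They map to the moduli
space of polystable objects:
\begin{equation}\label{eq-flop}
M_+\ \stackrel{\pi_+}{\longrightarrow}\ \bar M\
\stackrel{\pi_-}{\longleftarrow}\ M_-.
\end{equation}
We call the wall {\em ordinary} if some object of class $v$ is stable. We call it
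{\em flopping} if the objects which are not stable form a locus of codimension at
least two in $M_\pm$.

\begin{thm}\label{thm-range}
For an ordinary wall the following are equivalent.
\begin{enumerate}
\item Near each point of $\bar M$, diagram (\ref{eq-flop}) is the product of
(\ref{eq-springer}) with a smooth germ.
\item Every fiber of $\pi_+$ is a Grassmannian.
\item Either $v$ is not a sum of three effective classes, or $H=\ZZ v+\ZZ e$ for
the class $e$ of some stable spherical object.
\end{enumerate}
Suppose that $e$ is the class of a stable spherical object and
$(v-2e)^2\ge-2$. Then these conditions hold if and only if $v$ is primitive in
$\Lambda/\ZZ e$.
\end{thm}

\bigskip\noindent
{\bf The correspondence of a general flop:}

Consider a flopping wall. The manifolds $M_+$ and $M_-$ are limits of the same
family over a punctured disk \cite{Hu,Na}. The diagonals of its members converge
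to an effective cycle $\Gamma$ in $M_+\times M_-$, which induces the natural
isomorphism of cohomology rings (see section \ref{sec-locality}). We shall see
that $\Gamma$ reverses Jordan-H\"older filtrations, and that its coefficients are
multiplicities of toric singularities.

A {\em block} is one of the following.
\begin{itemize}
\item An effective class $u$ with $u^2>0$. An object belongs to this block if it
is stable of class $u$.
\item A pair $(w,\lambda)$, where $w$ is a primitive effective class with $w^2=0$
and $\lambda$ is a non-empty partition. Its class is $u=|\lambda|w$. An object
belongs to this block if its distinct stable factors have class $w$ and occur with
multiplicities $\lambda_1,\lambda_2,\dots$
\end{itemize}
A {\em type} $\gamma$ is a sequence of blocks, of classes $u_1,\dots,u_l$, in which
consecutive isotropic blocks have different $w$, and such that
\begin{equation}\label{eq-path}
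u_1+\dots+u_l=v,\qquad \theta(u_1+\dots+u_j)<0\quad\mbox{for }0<j<l.
\end{equation}
Let $\Delta_\gamma$ be the reduced closure of the set of pairs
$(E_+,E_-)\in M_+\times M_-$ admitting filtrations with successive quotients
\[
G_1,\dots,G_l\qquad\mbox{and}\qquad G'_l,\dots,G'_1,
\]
listed starting from the subobject. Here $G_j$ and $G'_j$ belong to the $j$-th
block and have the same stable factors with the same multiplicities, and different
blocks share no stable factor. This set is empty if some block contains no object.

Attach a partially ordered set $P_\gamma$ to $\gamma$ as follows. A block of
positive square contributes one element. A block $(w,\lambda)$ contributes
mutually incomparable chains with $\lambda_1,\lambda_2,\dots$ elements. Every
element of a block is smaller than every element of the later blocks. For a finite
partially ordered set $P$, let $\nu(P)$ be the multiplicity at the origin of the
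affine toric variety
\[
Q_P=\operatorname{Spec}\,\CC[\,z_a/z_b\mid a<b\mbox{ in }P\,].
\]

\begin{thm}\label{thm-formula}
For every flopping wall, on every projective K3 surface,
\[
\Gamma\ =\ \sum_\gamma\nu(P_\gamma)\,\Delta_\gamma\ +\ \Gamma^{\rm sph},
\]
where $\Gamma^{\rm sph}$ is effective and lies over the polystable objects having
a spherical summand. In particular, $\Gamma^{\rm sph}=0$ if $H$ contains no class
of square $-2$. If $H$ contains no non-zero isotropic class either, then
$\Gamma=\sum_\gamma\Delta_\gamma$, summed over the lattice paths (\ref{eq-path}).
\end{thm}

The type $\gamma=(v)$ gives the closure of the graph. The number $\nu(P_\gamma)$
is a lattice volume \cite[Chapter 5]{GKZ}. It equals $1$ exactly when the Hasse
diagram of $P_\gamma$ is a tree.

In Markman's formula, every component of $M_+\times_{\bar M}M_-$ occurs with
coefficient $1$. This fails in general, already for $\tau$ and a first Chern class
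divisible by $2$.

\begin{cor}\label{cor-failure}
Let $\Pic(S)=\ZZ h$, with $h^2=2g-2$.
\begin{enumerate}
\item Let $v=(1,2h,-2k-3)$, with $k\ge1$ and $g$ sufficiently large. There is a
flopping wall on which a shift of $\OO_S$ is stable, and for which $\Gamma$ has a
component with coefficient $2^{k-1}$.
\item Let $g\ge3$ and let $m,n\ge2$ be coprime. There is a flopping wall for
$v=(n(g-1),nh,n-m)$ for which $\Gamma$ has a component with coefficient
$\binom{m+n-2}{m-1}$. Moreover, some components of $M_+\times_{\bar M}M_-$ of
dimension $\dim M_+$ do not occur in $\Gamma$.
\end{enumerate}
\end{cor}

We do not obtain a closed formula for all of $\Gamma^{\rm sph}$. Theorem
\ref{thm-duality} determines it for Brill-Noether duality, and Propositions
\ref{prop-zero-sections} and \ref{prop-coefficients} give further coefficients.
Remark \ref{rem-scaling} describes an enumerative problem which any complete
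formula would have to solve.

\bigskip\noindent
{\bf Earlier work:}

Bayer and Macr\`{\i} classified the walls and showed that the exceptional locus
of a flop can have many components \cite[Theorem 5.7 and section 14]{BM2}. The
local description of (\ref{eq-flop}) by quiver varieties is due to Arbarello and
Sacc\`a \cite{AS} and, in the form we use, to Davison \cite{Da}. Theorem
\ref{thm-duality} is a short consequence of these results. Related descriptions of
Brill-Noether loci and reflections appear in \cite{Yo1,AB,Bay}. See \cite{Yo2} for
the birational maps induced by Fourier-Mukai transforms.

To our knowledge, Theorems \ref{thm-range} and \ref{thm-formula} and Corollary
\ref{cor-failure} are new. Fu and Wang studied the fiber product correspondence
for stratified Mukai flops of types $A$, $D$ and $E_{6,I}$ \cite{FW}. Markman
expressed the {\em cohomology classes} of isomorphisms between moduli spaces
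through Chern classes of universal sheaves \cite{Ma2}. Rie{\ss} proved that the
limit cycle identifies the Chow rings \cite{Ri}. These works do not determine the
components of $\Gamma$ for the flops of Theorem \ref{thm-formula}.

\medskip
Section \ref{sec-background} collects the facts we need about walls and quivers.
Section \ref{sec-transformations} treats the stratified elementary
transformations. Section \ref{sec-correspondence} reduces the computation of
$\Gamma$ to the local model, and section \ref{sec-coefficients} carries it out.
Corollary \ref{cor-failure} is proven in section \ref{sec-examples}.

\section{Walls and Quiver Varieties - Background}\label{sec-background}

\subsection{Stable objects on a wall}

The lattice $H$ of a wall is hyperbolic, and every primitive hyperbolic sublattice
of rank two containing $v$ arises from a wall. We use the following results of
\cite{BM1} and \cite[sections 5 and 6]{BM2}.
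\begin{itemize}
\item[(W1)] A class $u\in H$ with $u^2\ge-2$ and $Z(u)>0$ is effective. So is every
non-zero element of $H$ in the convex cone spanned by the effective classes. $Z$
does not vanish on a non-zero class of square at least $-2$.
\item[(W2)] A stable object of class $u$ has $u^2\ge-2$ and moves in a family of
dimension $u^2+2$. If $u^2=0$, then $u$ is primitive. Non-isomorphic stable objects
satisfy $\ext^1(A,B)=\pair{v(A)}{v(B)}\ge0$. An effective class of square $-2$ is a
sum of classes of stable spherical objects.
\item[(W3)] The wall is ordinary if and only if there is no effective $f$ with
$f^2=-2$ and $\pair vf<0$, and no isotropic $w\in H$ with $\pair vw=1$. An ordinary
wall is flopping if, in addition, $H$ contains no $f$ with $f^2=-2$ and
$\pair vf=0$, and no isotropic $w$ with $\pair vw=2$.
\end{itemize}

\begin{lemma}\label{lemma-not-one}
The classes $a,b$ of two non-spherical stable objects satisfy $\pair ab\ne1$.
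\end{lemma}

\Proof
Suppose $\pair ab=1$. As $H$ is even and hyperbolic, one of the classes is
isotropic, say $a$. If $b^2>0$, then (W3), applied to $b$, shows that no object of
class $b$ is stable. If $b^2=0$, then $(a-b)^2=-2$, and by symmetry we may assume
that $a-b$ is effective. Then (W2) gives $\pair{a-b}a\ge0$, whereas this number
is $-1$.
\EndProof

\subsection{The local model}

Let $E=\bigoplus_{i\in I}A_i\otimes V_i$ be polystable of class $v$, with pairwise
non-isomorphic stable $A_i$. Set
\[
v_i=v(A_i),\quad d_i=\dim V_i,\quad v_i^2=2g_i-2,\quad n_{ij}=\pair{v_i}{v_j}.
\]
The group $G=\prod GL(V_i)$ acts, through $PG=G/\CC^*$, on the symplectic vector
space
\[
R=\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(A_j,A_i)\otimes\Hom(V_j,V_i).
\]
The moment map $\mu:R\to\bigoplus\End(V_i)$ is the Yoneda square. The points of
$\mu^{-1}(0)$ are the modules of dimension $d=(d_i)$ over the preprojective algebra
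of the graph with $g_i$ loops at $i$ and $n_{ij}$ edges joining $i$ and $j$.

We regard $\theta$ as the function $d'\mapsto\sum d'_i\theta(v_i)$ on dimension
vectors, and also as a central element of $\bigoplus\End(V_i)$. Since $v$ is
primitive,
\begin{equation}\label{eq-generic}
\theta(d')\ne0\quad\mbox{for }0<d'<d.
\end{equation}
Let $X_0=\mu^{-1}(0)/\!\!/G$. Let $X_\pm\to X_0$ be the moduli spaces of
$\pm\theta$-stable modules, and let $F_\pm$ be their fibers over $0$. These fibers
consist of the stable nilpotent modules.

The stack of objects of $\A$ of class $v$ has a good moduli space $\bar M$
\cite{AHH}. The following theorem holds for any effective class $v$.

\begin{thm}\label{thm-local}
{\rm(\cite[Theorem 5.11]{Da}; see also \cite{AS})}
There is a common \'etale neighborhood of $[E]\in\bar M$ and $0\in X_0$ over which
this stack is isomorphic to $[\mu^{-1}(0)/G]$, compatibly with the identification
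$\operatorname{Aut}(E)=G$.
\end{thm}

In either stack, a weighted filtration is the same thing as a morphism from
$[\CC/\CC^*]$. Such a morphism lands in a single fiber over the good moduli space,
and the classes of the graded pieces are read off from the associated cocharacter
of $G$. Thus subobjects correspond to submodules. In particular, (\ref{eq-flop}) is
locally isomorphic to $X_+\to X_0\leftarrow X_-$.

Write $R=R^G\oplus R'$, where $R'$ is the subspace on which the loops have trace
zero. Accordingly $X_\pm=R^G\times X'_\pm$ and $X_0=R^G\times X'_0$. The factor
$R^G\times\{0\}$ corresponds to the stratum of $\bar M$ along which the classes and
the multiplicities of the summands are constant.

\begin{lemma}\label{lemma-resolution}
Suppose the wall is ordinary. Then $\bar M$ is a normal projective variety,
$\pi_\pm$ are symplectic resolutions, and for every $E$ there are simple modules of
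dimension $d$.
\end{lemma}

\Proof
By (W2), $\pair v{v_i}\ge0$ for all $i$. If the graph were disconnected, $v$ would
be a sum of two non-zero orthogonal classes of non-negative square. This is
impossible in a hyperbolic plane, as $v^2>0$. So $d$ lies in Kac's fundamental
region and is a root. It is indivisible, hence $X_\pm\ne\emptyset$ by \cite{CV}.
Therefore $[E]$ lies in the image of $\pi_\pm$.

Stable objects are dense in the irreducible variety $M_+$. They therefore
accumulate at $[E]$, which gives simple modules of dimension $d$. Then $X_0$ is
reduced and normal \cite{CB2,CB3}. Hence $\bar M$ is normal, and it is the
projective contraction of $M_\pm$ constructed in \cite[Theorem 1.4]{BM1}.
\EndProof

\section{Stratified Elementary Transformations}\label{sec-transformations}

\subsection{Walls of degree one}

Suppose $T\in\A$ is stable and spherical, of class $e$, and that $\pair ve\ge0$.
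Let $\deg:H\to H/\ZZ e\cong\ZZ$ be the projection, normalized by $\deg v>0$.

\begin{lemma}\label{lemma-degree}
Every stable object of $\A$ other than $T$ has positive degree. If $\deg v=1$, then
the wall is ordinary, and (\ref{eq-flop}) is locally the product of
(\ref{eq-springer}) with a smooth germ.
\end{lemma}

\Proof
Let $u$ be the class of a stable object other than $T$, so that $\pair ue\ge0$. If
$\deg u\le0$, then $e=\alpha u+\beta v$ with $\alpha>0$ and $\beta\ge0$, because $Z$
is positive on all three classes. This contradicts $e^2=-2$.

If $\deg v=1$, every polystable object of class $v$ is therefore of the form
$A\oplus T^{\oplus k}$ with $A$ stable. Here $m:=\ext^1(A,T)=\pair ve+2k\ge2k$. The
diagram $X'_+\to X'_0\leftarrow X'_-$ is the Hamiltonian reduction of
$T^*\Hom(\CC^m,\CC^k)$ by $GL_k$, which is (\ref{eq-springer}). Its general module is
simple, so stable objects exist.
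\EndProof

\subsection{Proof of Theorem \ref{thm-duality}}\label{sec-proof-duality}

\noindent{\bf Step I} (the wall).
The lattice $H=\ZZ v+\ZZ e$ is primitive and hyperbolic. Stability conditions form a
covering space of $\mathcal P^+_0$. This is the complement of the hyperplanes
orthogonal to $(-2)$-classes in a component $\mathcal P^+$ of the set of positive
$2$-frames in $\Lambda\otimes\RR$ \cite{Br}.

Choose $a\in H\cap e^\perp$ with $\pair av>0$. Choose a very general
$b\in H^\perp\otimes\RR$ with $b^2>0$ and $a+ib\in\mathcal P^+$. The kernel of $a+ib$
on $\Lambda$ is $\ZZ e$. Let $\zeta_0$ have central charge
$Z=\pair{a-\epsilon e+ib}{\cdot\,}$, with $\epsilon>0$ small. It is a wall with
lattice $H$, and $Z(e)=2\epsilon$.

Over a compact subset of $\mathcal P^+$, only finitely many classes of square at
least $-2$ have central charge below a given bound. Hence
\begin{equation}\label{eq-small}
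|Z(e)|<|Z(u)|\quad\mbox{for all }u\ne0,\pm e\mbox{ with }u^2\ge-2.
\end{equation}
Under (\ref{eq-small}), a semistable object of class $\pm e$ is stable. By (W1) we
obtain a stable spherical object $T\in\A$ of class $e$.

Now let $e=\pm(1,0,1)$. For an ample class $\omega$ with $\omega^2>2$, the object
$\OO_S[1]$ is semistable in Bridgeland's stability condition over $\exp(i\omega)$.
When $\omega^2=2$, the only $(-2)$-classes orthogonal to $\exp(i\omega)$ are $\pm e$.
The points of $\mathcal P^+\cap e^\perp$ with this property form a connected set,
being the complement of a locally finite union of complex hyperplanes. Join
$\exp(i\omega)$ to $a+ib$ inside this set, push the path slightly off $e^\perp$, and
lift it. Inequality (\ref{eq-small}) holds along the path, so $\OO_S$ remains stable.
We take $\zeta_0$ to be the end point of the lift. Then $T$ is a shift of $\OO_S$.

\medskip\noindent{\bf Step II} (the strata).
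Let $\zeta$ be generic and close to $\zeta_0$, on the side where $T$ has smaller phase
than $v$. Choose $\theta$ with $\theta(e)<0$. Let $E\in\A$ have degree one. By Lemma
\ref{lemma-degree}, for any subobject of $E$, either the subobject or the quotient is
a direct sum of copies of $T$. Hence, for the finitely many classes which concern us,
$E$ is $\zeta$-stable if and only if $\Hom(E,T)=0$. In particular $M=M_+$. Similarly,
$M_-$ is defined by $\Hom(T,E)=0$.

The points of $M_+$ and $M_-$ over $A\oplus T^{\oplus k}$ are thus the extensions
\[
0\to T^{\oplus k}\to E_+\to A\to0,\qquad 0\to A\to E_-\to T^{\oplus k}\to0
\]
given by $k$-dimensional subspaces of the dual spaces $\Ext^1(A,T)$ and
$\Ext^1(T,A)$. An object $A\in M_\zeta(v-ke)$ is stable exactly when $\Hom(T,A)=0$.

Let $\Phi(E)$ be the cone of $R\Hom(T,E)\otimes T\to E$. This spherical twist acts on
$\Lambda$ by $\tau_e$, and $\Phi(T)=T[-1]$. For $E\in W$ we have $\Ext^2(T,E)=0$, and
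the evaluation map $\Hom(T,E)\otimes T\to E$ is injective with stable cokernel $A$.
So $\Phi(E)$ is an extension of $\Ext^1(T,E)\otimes T$ by $A$. Moreover
$\Hom(T,\Phi(E))=\Hom(T[1],E)=0$, and thus $\Phi(E)\in M_-$. The dual argument
applies to $\Phi^{-1}$. We get an isomorphism $W\cong M_-$ which preserves $A$. This
proves part 1.

The local model in part 2 is given by Lemma \ref{lemma-degree}. The assertions about
blow-ups are local over $\bar M$, and for (\ref{eq-springer}) they are proven in
\cite[sections 2.1 and 3.2]{Ma1}. Part 3 is proven in Example
\ref{example-grassmannian}.
\EndProof

\subsection{Proof of Theorem \ref{thm-range}}

\begin{lemma}\label{lemma-three}
If the wall is ordinary and $E$ has at least three non-isomorphic summands, then
$b_2(F_+)\ge2$.
\end{lemma}

\Proof
The space $\Theta=\{\eta\in\RR^I\mid\eta(d)=0\}$ has dimension at least $2$. Let
$K\subset\Theta$ be defined by the inequalities $\eta(d')\le0$, where $d'$ runs over
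the dimensions of proper non-zero submodules of $\theta$-stable modules. This is a
rational polyhedral cone with $\theta$ in its interior. A nilpotent stable module has
a composition series in which every vertex occurs, so $K$ contains no line.
Consequently the boundary of $K$ spans $\Theta$.

Let $\eta\ne0$ be an integral point of the boundary, and $\LB_\eta$ the associated
line bundle on $X_+$. There is a projective birational morphism from $X_+$ to the
moduli space $X_\eta$ of $\eta$-semistable modules. Some $\theta$-stable module is not
$\eta$-stable. Since simple modules exist, $X_\eta$ is normal and its smooth locus is
exactly its stable locus \cite{BS}. So $X_+\to X_\eta$ contracts a curve, and
$\LB_\eta$ has degree zero on it.

Scaling retracts $X_+$ onto $F_+$. If $b_2(F_+)\le1$, we conclude that
$c_1(\LB_\eta)=0$ in rational cohomology for all such $\eta$. Then
$c_1(\LB_\theta)=0$, which is impossible since $\LB_\theta$ is ample.
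\EndProof

Clearly 1 implies 2. If $v$ is not a sum of three effective classes, a polystable
object which is not stable is a sum of two distinct stable objects, and its local
model is (\ref{eq-springer}) with $k=1$. Together with Lemma \ref{lemma-degree}, this
shows that 3 implies 1.

Assume 2. By Lemma \ref{lemma-three}, a polystable object of class $v$ has at most
two non-isomorphic summands. If it is not stable it has exactly two, as $v$ is
primitive. A repeated summand must be spherical, for otherwise we could deform one
copy and obtain three summands.

Both summands cannot be repeated. Indeed, their classes $e,f$ would be spherical,
with $\pair ef\ge3$ because $H$ is hyperbolic. Theorem \ref{thm-local} would then give
a stable object of class $e+f$. Substituting it for one copy of each summand, we would
again obtain three summands.

If $v$ is a sum of three effective classes, there is therefore a polystable object
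$A\oplus T^{\oplus k}$ of class $v$, with $A$ stable, $T$ spherical and $k\ge2$. Let
$a,e$ be the classes of $A,T$. We claim that $H=\ZZ a+\ZZ e$, which gives 3.

If not, $H$ contains a class $u=\alpha a+\beta e$ with $0<\alpha<1$ and
$0\le\beta<1$. By (W1),
\[
v=u+(a+e-u)+(k-1)e
\]
is a sum of effective classes. The corresponding polystable object contains $T$ and at
least two summands different from $T$, counted with multiplicity. So it equals
$T\oplus T'^{\oplus l}$, with $T'$ spherical of some class $f$. Then $k=2$ and
$a=lf-e$. This gives $a^2<-2$, a contradiction.

For the last assertion of the theorem, note that $2e-v$ has negative degree and so is
not effective. Hence $v-2e$ is effective, and there is a polystable object of class
$v$ containing the spherical object of class $e$ twice. Condition 3 now says that
$H=\ZZ v+\ZZ f$ for the class $f$ of some stable spherical object. By Lemma
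\ref{lemma-degree} only that object can be repeated, so $f=e$.
\EndProof

\section{The Correspondence}\label{sec-correspondence}

In this section and the next the wall is flopping.

\subsection{Reduction to the local model}\label{sec-locality}

By \cite[Theorem 2.2]{Na}, the Kuranishi spaces of $M_\pm$ and $\bar M$ are smooth, the
natural maps $\operatorname{Def}(M_\pm)\to\operatorname{Def}(\bar M)$ are finite and
surjective, and a general deformation of $\bar M$ is smooth. After a finite base
change, a general one-parameter deformation $\bar\M$ of $\bar M$ thus fits in a diagram
$\M_+\to\bar\M\leftarrow\M_-$ over a disk with coordinate $t$. The diagram extends
(\ref{eq-flop}), and both arrows are isomorphisms for $t\ne0$. By definition,
$\Gamma$ is the divisor $t=0$ on the closure of the graph of
$\M_+\dashrightarrow\M_-$.

The local model has the deformation $\mu=t\theta$. For $t\ne0$ all its modules are
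simple, by (\ref{eq-generic}). It defines in the same way a cycle $\Gamma_E$ on
$X_+\times_{X_0}X_-$.

\begin{prop}\label{prop-locality}
The local isomorphism of Theorem \ref{thm-local} takes $\Gamma$ to $\Gamma_E$.
\end{prop}

\Proof
We restrict everything to a small Stein neighborhood of $[E]$, so that
$H^i(X_+,\OO)=0$ for $i>0$. Symplectic resolutions are semismall \cite{Ka}. Hence
every component $\Delta$ of either cycle is a component of $X_+\times_{X_0}X_-$.

\medskip\noindent{\bf Step I} (truncation).
Let $\ell_N$ be the multiplicity along $\Delta$ of the subspace $t^N=0$ of
$\M_+\times_{\bar\M}\M_-$. The closure of the graph is obtained from this fiber
product by removing the $t$-torsion. So the coefficient of $\Delta$ is
$\lim\ell_N/N$.

The number $\ell_N$ depends only on the deformation of $X_+$ modulo $t^N$. Indeed,
the deformed structure sheaf of $X_0$ is its direct image. That of $X_-$ is the direct
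image of its restriction to the stable locus, whose complement in $X_-$ has
codimension at least two. The same remarks apply to the deformation $\mu=t\theta$.

\medskip\noindent{\bf Step II} (periods).
We use the theorem of Kaledin and Verbitsky \cite{KV}. If $(X,\omega)$ is a
holomorphic symplectic manifold with $H^i(X,\OO)=0$ for $i>0$, then the isomorphism
classes of its symplectic deformations over $\CC[t]/t^N$ correspond bijectively to
their periods in $[\omega]+tH^2(X,\CC)[t]/t^N$.

The Mukai homomorphism identifies $H^2(M_+,\CC)$ with $v^\perp\subset H^*(S,\CC)$. The
class associated to $w\in v^\perp$ is defined on the whole stack. The fiber of the
stack over $[E]$ is the quotient of a cone by $G$, and so has the cohomology of $BG$.
Therefore this class restricts on $F_+$ to $\sum_i\pair w{v_i}c_1(V_i)$, up to a
universal sign. As $H$ has rank two, the function $\pair w\cdot$ on $H$ is a multiple
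of $\theta$.

So the period of $\M_+$ restricts on $X_+$ to $\varphi(t)c_1(\LB_\theta)$, where
$\varphi(0)=0$. The function $\varphi$ is not identically zero, because the
deformation is general. By the Duistermaat-Heckman formula, the period of
$\mu=t\theta$ is a non-zero constant times $t\,c_1(\LB_\theta)$. A finite base change
does not affect $\Gamma_E$. We may thus assume that the two periods are equal.

\medskip\noindent{\bf Step III} (the symplectic form).
The form $\omega_0$ of the quiver variety and the form $\omega_1$ of $M_+$ may differ.
It remains to show that $\ell_N$, computed from the symplectic deformation with the
given period, is the same for both.

Both forms have class zero and $H^1(X_+,\OO)=0$. Hence $\omega_1-\omega_0=d\alpha$ with
$\alpha$ holomorphic. Set $\omega_s=\omega_0+s\,d\alpha$. The ratio of the top powers
of $\omega_s$ and $\omega_0$ is constant along $F_+$ and polynomial in $s$. So
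$\omega_s$ is symplectic near $F_+$ for all $s$ outside a finite subset of $\CC$.

Moser's vector field $\xi_s$ is defined by $\iota_{\xi_s}\omega_s=-\alpha$. It descends
to $X_0$, and it extends to $X_-$ by Hartogs' theorem. For a small change of $s$, its
flow is defined over a smaller neighborhood of $[E]$. The flow identifies the
symplectic forms, and it preserves $\Delta$ and $c_1(\LB_\theta)$. Thus $\ell_N$ is
locally constant in $s$, and hence constant.
\EndProof

The cycle $\Gamma_E$ is the product of the diagonal of $R^G$ with the analogous cycle
for $X'_\pm$. Let $\Delta$ be a component of $\Gamma$, and let $[E]$ be a general point
of its image. Near $[E]$ we have $\Delta\subset R^G\times F_+\times F_-$, while
$2\dim F_\pm\le\dim X'_\pm$. So each branch of $\Delta$ is the product of $R^G$ with two
half-dimensional components of $F_+$ and $F_-$.

Call an irreducible component of the variety of nilpotent modules {\em Lagrangian} if
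it has dimension $\frac12\dim R'$. The branches just described correspond to pairs
$(C,C')$ of Lagrangian components whose general points are respectively
$\theta$-stable and $(-\theta)$-stable. Set
\[
\G=\overline{\{(x,gx,t)\mid t\ne0,\ \mu(x)=t\theta,\ g\in G\}}
\ \subset\ R'\times R'\times\CC.
\]
It has pure dimension $\dim R'+1$. Its stable part is a principal $PG\times PG$-bundle
over the closure of the graph. Therefore the coefficient of the branch is
\[
m(C,C'):=\mbox{the multiplicity of $C\times C'$ in the divisor $t=0$ of $\G$}.
\]

\subsection{Zero sections}

Call two vertices $i\ne j$ {\em adjacent} if $n_{ij}>0$. An {\em orientation} $\Omega$
is a choice of $i\prec j$ or $j\prec i$ for each adjacent pair, without oriented
cycles. Let $C_\Omega$ be the set of nilpotent modules in which all arrows
$V_i\to V_j$ with $i\prec j$ vanish. Denote the opposite orientation by $\Omega^*$.

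\begin{prop}\label{prop-zero-sections}
Suppose that $d_i=1$ whenever $g_i>0$, so that $R'=C_\Omega\oplus C_{\Omega^*}$. Let
$(x_0,y_0)\in C_\Omega\times C_{\Omega^*}$ be general, and let $(x,y,t)$ be a general
point close to $(x_0,y_0,0)$. Then $m(C_\Omega,C_{\Omega^*})$ is the number of
solutions $g\in PG$ of
\[
\mu(x+g^{-1}y)=t\theta
\]
for which $gx$ and $g^{-1}y$ are close to $0$.
\end{prop}

\Proof
Project the first factor of $R'\times R'\times\CC$ to $C_\Omega$ and the second to
$C_{\Omega^*}$. Near $(x_0,y_0,0)$, the locus $t=0$ in $\G$ is either empty or equal to
$C_\Omega\times C_{\Omega^*}$. So the projection is finite on the germ of $\G$, and its
degree is $m(C_\Omega,C_{\Omega^*})$. The points over $(x,y,t)$ are the triples
$(x+g^{-1}y,\,gx+y,\,t)$. Finally, $PG$ acts freely when $t\ne0$.
\EndProof

\begin{example}\label{example-grassmannian}
{\rm
Let $E=A\oplus T^{\oplus k}$ be as in Lemma \ref{lemma-degree}. The fibers $F_\pm$ are
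the two zero sections in (\ref{eq-springer}). We have $x\in\Hom(\CC^m,\CC^k)$,
$y\in\Hom(\CC^k,\CC^m)$ and $g\in GL_k$, and the equation reads $xyg=t\theta(e)$. It has
one solution, which tends to $0$ with $t$. So every $\Delta_k$ has coefficient $1$. This
proves part 3 of Theorem \ref{thm-duality}.
}
\end{example}

\section{Computation of the Coefficients}\label{sec-coefficients}

We impose the following on the polystable object $E$.

\begin{condition}\label{cond-summands}
No spherical summand of $E$ is repeated, and $n_{ij}\ne1$ for $i\ne j$.
\end{condition}

By Lemma \ref{lemma-not-one}, it holds whenever $E$ has no spherical summand.

\subsection{The Lagrangian components}

The proof of the next lemma is a variant of Crawley-Boevey's estimate for the
dimension of the null-cone \cite[section 6]{CB3}.

\begin{lemma}\label{lemma-components}
Lagrangian components exist only if $d_i=1$ whenever $g_i\ne1$. In that case they are
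precisely the $C_\Omega$.
\end{lemma}

\Proof
We pair dimension vectors by the Mukai pairing of the corresponding classes. For an
irreducible constructible $G$-invariant set $Y$ of nilpotent modules of dimension $d$,
set
\[
\epsilon(Y)=\dim Y-\dim G-\tfrac12\pair dd.
\]
A Lagrangian component has $\epsilon=-\sum_ig_i$.

Let $S_i$ be the one-dimensional nilpotent module at the vertex $i$. After shrinking
$Y$, there is an $i$ for which $m=\hom(x,S_i)$ is positive and constant on $Y$. The
kernel $x'$ of $x\to S_i^{\oplus m}$ varies in a set $Y'$ of modules of dimension $d'$.
We may assume that $m'=\hom(x',S_i)$ is constant as well. By \cite[Lemma 1]{CB1},
\[
\ext^1(S_i,x')-\hom(S_i,x')=m'+\pair{v_i}{d'}.
\]
The stack of extensions of $S_i^{\oplus m}$ by a fixed $x'$, modulo $GL_m$, thus has
dimension $m(m'+\pair{v_i}{d'})-m^2$. It follows that
\[
\epsilon(Y)\le\epsilon(Y')+mm'-g_im^2.
\]

Repeat this step, keeping the same vertex as long as $m'>0$. A maximal run at the
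vertex $i$, with multiplicities $m_1,\dots,m_r$, contributes
\[
-\tfrac12\Big(m_1^2+m_r^2+\sum_{a<r}(m_a-m_{a+1})^2\Big)-(g_i-1)\sum_am_a^2.
\]
If $g_i=0$, there is a single run, and it contributes $0$. If $g_i\ge1$, each run
contributes at most $-g_i$. Equality requires that all $m_a=1$, and that $r=1$ if
$g_i>1$.

For a Lagrangian component there is therefore exactly one run at each vertex, and
$d_i=1$ if $g_i>1$. The general module is then filtered by the vertices in some order.
So the component is contained in some $C_\Omega$.

Conversely, $C_\Omega$ is the product of a vector space with one variety of commuting
pairs of nilpotent $d_i\times d_i$ matrices for each $i$ with $g_i=1$. Such a variety is
irreducible of dimension $d_i^2-1$, and its general pair consists of regular nilpotent
matrices \cite{Bar}. Hence $C_\Omega$ is irreducible of dimension $\frac12\dim R'$.
\EndProof

Let $P=P_\Omega$ be the partially ordered set obtained as follows. Replace each vertex
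$i$ by a chain with $d_i$ elements, and place this chain below that of $j$ whenever
$i\prec j$.

A general $x\in C_\Omega$ induces a uniserial module on each $V_i$. For $i\prec j$, the
image of the socle of $V_j$ generates $V_i$. So the submodules of $x$ correspond to the
order ideals of $P$, and in particular they are finite in number. Passing to
complements, we see that $x$ is $\theta$-stable if and only if a general point of
$C_{\Omega^*}$ is $(-\theta)$-stable.

\begin{prop}\label{prop-coefficients}
Assume Condition \ref{cond-summands}. Let $C_\Omega$ and $C_{\Omega'}$ be Lagrangian
components, with the general point of $C_\Omega$ being $\theta$-stable. Then
\[
m(C_\Omega,C_{\Omega'})=
\begin{cases}\nu(P_\Omega)&\mbox{if }\Omega'=\Omega^*,\\ 0&\mbox{otherwise.}\end{cases}
\]
\end{prop}

The proof occupies sections \ref{sec-arcs} and \ref{sec-chart}. The chart used there
is modeled on the big cell of the variety of complete collineations.

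\subsection{Degenerating isomorphisms}\label{sec-arcs}

Let $(x_0,x'_0)\in C_\Omega\times C_{\Omega'}$ be general. Index a basis of
$\bigoplus V_i$ by $P$. After acting by $G\times G$, we may assume that the loops of
$x_0$ are upper triangular and those of $x'_0$ are lower triangular. Let $U^\pm\subset G$
be the upper and lower unitriangular subgroups. For a diagonal element
$z=(z_a)_{a\in P}$ of $G$, write $q_{ab}=z_a/z_b$.

\begin{lemma}\label{lemma-arcs}
Let $(x(s),x'(s),t(s))$ be a formal arc in $\G$ centered at $(x_0,x'_0,0)$, with
$t(s)\ne0$. Write $x'=gx$ with $g\in G(\CC(\!(s)\!))$. Then $\Omega'=\Omega^*$, and
\[
g=u^+zu^-,
\]
where $u^\pm\in U^\pm$ tend to $1$, $z$ is diagonal, and $q_{ab}$ tends to $0$ for all
$a<b$.
\end{lemma}

\Proof
We first show that $x_0$ and $x'_0$ have no common non-split subquotient of length two.
Such a subquotient is a point of one of the spaces $\PP\Ext^1(A_j,A_i)$, and each of
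the two modules has finitely many. By Condition \ref{cond-summands}, these projective
spaces have positive dimension when they are non-empty. The connected group
\[
\prod_{\{i,j\},\,i\ne j}GL(\Ext^1(A_j,A_i))\times\prod_iSp(\Ext^1(A_i,A_i))
\]
acts transitively on each of them, and it preserves $C_{\Omega'}$. A general translate
of $x'_0$ therefore shares no such subquotient with $x_0$.

Use the Cartan decomposition to write $g=k'zk$, with $k,k'\in G(\CC[[s]])$ and
$z_a=s^{e_a}$. We may assume that $e_a$ is non-increasing along the chain of each
vertex. The entries of $y=kx$ and $y'=k'^{-1}x'$ satisfy
\[
y'_{ab}=s^{e_a-e_b}y_{ab}.
\]
So $y(0)$ does not decrease the weight $e_a$, and $y'(0)$ does not increase it. Their
weight-preserving parts coincide. This common part is the associated graded module of
a filtration of $x_0$, and also of a filtration of $x'_0$. By the first paragraph it is
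semisimple, and being nilpotent it vanishes.

Thus $y(0)$ strictly increases the weight, and $y'(0)$ strictly decreases it. Since
$V_i$ is uniserial for both modules, the weights on $V_i$ are distinct, and the two
weight filtrations are the invariant flags. Hence $k(0)$ is upper triangular and
$k'(0)$ is lower triangular.

If $i\prec j$, the entry of $y(0)$ from the socle of $V_j$ to the top of $V_i$ is
non-zero. So $e_a>e_b$ for all $a<b$ in $P$. It follows that $y'(0)$ has no non-zero
arrow $V_j\to V_i$, that is, $\Omega'=\Omega^*$.

Finally, factor $k'$ as the product of an element of $U^+$ tending to $1$, a diagonal
unit, and an element $n^-\in U^-(\CC[[s]])$. Then $z^{-1}n^-z$ tends to $1$, and we absorb
it into $k$. Next factor $k$ as the product of some $n^+\in U^+(\CC[[s]])$, a diagonal
unit, and an element of $U^-$ tending to $1$. As $zn^+z^{-1}$ tends to $1$, we obtain the
required decomposition after absorbing the diagonal units into $z$.
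\EndProof

Every point of $\G$ with $t=0$ is the center of such an arc. So the lemma proves the
vanishing statement of Proposition \ref{prop-coefficients}. From now on
$\Omega'=\Omega^*$.

\subsection{A toric chart}\label{sec-chart}

The Hasse diagram of $P$ is connected, because $x_0$ is stable. So the dense torus of
$Q=Q_P$ is the diagonal torus of $PG$. The function $q_{ab}$ is the character given by
the root $\alpha_{ab}=\varepsilon_a-\varepsilon_b$ in $\ZZ^P$. Roots of type $A$ form a
totally unimodular system. Hence $Q$ is normal, and therefore Cohen-Macaulay.

Let $B$ be the vector space with coordinates $x_{ab}$ and $x'_{ba}$ for $a<b$, together
with the diagonal entries $x_{aa}=x'_{aa}$ of the loops, which have trace zero. The
formulas
\[
x_{ba}=q_{ab}x'_{ba},\qquad x'_{ab}=q_{ab}x_{ab}\qquad(a<b)
\]
define a morphism $(x,x'):B\times Q\to R'\times R'$. Over the dense torus it
parametrizes the pairs $(x,zx)$. There, the equation $\mu(x)=t\theta$ is equivalent to
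the two systems
\begin{gather}
\mu(x)_{ab}=0,\quad\mu(x')_{ba}=0\qquad(a<b\mbox{ in the chain of one vertex}),
\label{eq-off-diagonal}\\
\Psi:=\sum_{a<b}c_{ab}\,q_{ab}\,\alpha_{ab}=t\theta.\label{eq-diagonal}
\end{gather}
Here $c_{ab}$ is the Serre pairing of $x_{ab}$ with $x'_{ba}$. Let
$Y\subset B\times Q\times\CC$ be defined by both systems. Let $y_0\in Y$ be the point
given by $(x_0,x'_0)$, $q=0$ and $t=0$.

\medskip\noindent{\bf Step I} (the off-diagonal equations).
At $q=0$, system (\ref{eq-off-diagonal}) involves only the loops at the vertices with
$d_i>1$. At such a vertex it reads $[L_1,L_2]=0=[L'_1,L'_2]$. Here the $L_j$ are upper
triangular, the $L'_j$ are lower triangular, and $L_j$ and $L'_j$ have the same
diagonal. We claim that these equations have independent differentials at $y_0$.

Let $\mathfrak u^\pm$ be the algebras of strictly triangular matrices. The two
uniserial modules determine different points of $\PP\Ext^1(A_i,A_i)=\PP^1$. After a
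change of basis in this plane, we may assume that at $y_0$ the matrices $L_1$ and $L'_2$
are regular nilpotent, $L_2\in(\mathfrak u^+)^2$, and $L'_1\in(\mathfrak u^-)^2$.

Varying $L_2$ in $\mathfrak u^+$ and $L'_1$ in $\mathfrak u^-$, we see that the image of the
differential contains $(\mathfrak u^+)^2\oplus(\mathfrak u^-)^2$. Modulo this subspace,
varying the diagonal of $L_2$ gives $\mathfrak u^+/(\mathfrak u^+)^2$, and varying the diagonal
of $L_1$ gives $\mathfrak u^-/(\mathfrak u^-)^2$. This proves the claim.

The solutions at this vertex thus form a smooth germ of dimension $d_i^2+d_i-2$. The
solutions with zero diagonal already have that dimension, since the centralizer of a
regular nilpotent matrix in $\mathfrak u^\pm$ has dimension $d_i-1$. So the diagonal
vanishes on the germ.

We conclude that, near $y_0$, the solution space of (\ref{eq-off-diagonal}) is smooth
over $Q$. Its fiber $D$ over $0$ is the set of pairs in $C_\Omega\times C_{\Omega^*}$ whose
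loops are respectively upper and lower triangular. We identify the germ of this space
with that of $D\times Q$.

\medskip\noindent{\bf Step II} (the diagonal equations).
The map $\Psi$ takes values in the span of the roots, which has dimension $\dim Q$.
Restrict it to $\{(x_0,x'_0)\}\times Q$. We claim that its components generate a
reduction of the maximal ideal $\mathfrak m$ of $Q$ at $0$. The argument is that of
Kouchnirenko \cite{Ko}.

By the valuative criterion, it suffices to show that $\Psi$ and $\mathfrak m$ have the same
order along every arc which is centered at $0$ and lies generically in the torus. Let
$\Sigma$ be the set of roots $\alpha_{ab}$ for which $q_{ab}$ has minimal order along
the arc. Each of them is a covering relation of $P$. The leading coefficient of $\Psi$
is
\begin{equation}\label{eq-leading}
\sum_{\alpha\in\Sigma}c_\alpha(y_0)\,z^\alpha\,\alpha,
\end{equation}
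for some point $z$ of the torus.

The order of vanishing is a linear function which is constant and non-zero on $\Sigma$.
So if (\ref{eq-leading}) vanishes, then the Laurent polynomial
$\sum_{\alpha\in\Sigma}c_\alpha(y_0)z^\alpha$ vanishes at $z$ together with its
derivatives.

The $c_\alpha$ attached to the covering relations are algebraically independent on $D$.
Indeed, the arrows between different vertices are unconstrained. Inside a chain,
conjugating $(L_1,L_2)$ by a diagonal matrix rescales the $c_\alpha$ independently. As
$y_0$ is general, Bertini's theorem shows that (\ref{eq-leading}) is non-zero, for each
of the finitely many sets $\Sigma$. This proves the claim.

The components of $\Psi$ are thus a system of parameters of the Cohen-Macaulay ring
$\OO_{Q,0}$, of colength $\nu(P)$. Near $y_0$, it follows that $Y$ is Cohen-Macaulay,
that it has no component inside $t=0$, and that
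\begin{equation}\label{eq-divisor}
\operatorname{div}_Y(t)=\nu(P)\cdot[D].
\end{equation}

\medskip\noindent{\bf Step III} (comparison with $\G$).
By (\ref{eq-generic}), $\theta$ lies in no proper subspace spanned by roots. So
(\ref{eq-diagonal}) forces $q$ into the dense torus when $t\ne0$. That part of $Y$ is
smooth, and hence $Y$ is reduced near $y_0$. Replace $Y$ by the closure of its part
$t\ne0$, and consider
\[
\psi:U^+\times U^-\times Y\to\G,\qquad
(u^+,u^-,x,x',t)\mapsto((u^-)^{-1}x,\ u^+x',\ t).
\]
The big cell is dense in $G$, so $\psi$ is birational.

By Lemma \ref{lemma-arcs}, every arc in $\G$ centered at $(x_0,x'_0,0)$ with $t\ne0$
lifts to an arc centered at $(1,1,y_0)$. This point is therefore the whole fiber over
$(x_0,x'_0,0)$ of any compactification of $\psi$. So $\psi$ is finite and birational over
a neighborhood of $(x_0,x'_0,0)$.

Finally, $\psi$ maps $U^+\times U^-\times D$ birationally to
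$C_\Omega\times C_{\Omega^*}$, because $u^\pm$ are recovered from the invariant flags.
Pushing forward (\ref{eq-divisor}) gives $m(C_\Omega,C_{\Omega^*})=\nu(P)$. This
completes the proof of Proposition \ref{prop-coefficients}.
\EndProof

\subsection{Proof of Theorem \ref{thm-formula}}

Let $\Gamma^{\rm sph}$ consist of the components of $\Gamma$ whose general point lies over
an object with a spherical summand. Let $E$ be polystable without spherical summands.
By Propositions \ref{prop-locality} and \ref{prop-coefficients} and Lemma
\ref{lemma-components}, branches of $\Gamma$ dominate the stratum of $E$ only if all
repeated summands are isotropic. In that case they are given by the pairs
$(C_\Omega,C_{\Omega^*})$ with $C_\Omega$ generically $\theta$-stable, and their
coefficients are $\nu(P_\Omega)$. It remains to translate orientations into types.

Since $H$ is hyperbolic, two vertices fail to be adjacent exactly when they have the
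same isotropic class. The minimal vertices of an orientation are pairwise non-adjacent,
so they form a block. Every other vertex lies above all of them. This is clear for a
vertex adjacent to them, and any remaining vertex lies above one which is adjacent to
them.

By induction, an orientation is the same as an arrangement of the summands in a sequence
$\gamma$ of blocks, in which consecutive isotropic blocks have different classes $w$.
Moreover $P_\Omega=P_\gamma$.

An order ideal of $P_\gamma$ consists of the first $j$ blocks and a part of the next one.
Its class lies on the segment joining $u_1+\dots+u_j$ to $u_1+\dots+u_{j+1}$. So the
general point of $C_\Omega$ is $\theta$-stable exactly when (\ref{eq-path}) holds.

The modules in $C_\Omega$ are those filtered by the blocks in the given order, and the
modules in $C_{\Omega^*}$ are those filtered in the reverse order. Subobjects correspond
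to submodules. Hence the branches of type $\gamma$ are exactly those of $\Delta_\gamma$.

If there are no isotropic classes, each $P_\gamma$ is a chain, so $Q_{P_\gamma}$ is an
affine space and $\nu(P_\gamma)=1$.
\EndProof

\section{Examples}\label{sec-examples}

Let $\Pic(S)=\ZZ h$ with $h^2=2g-2$. The two examples below prove Corollary
\ref{cor-failure}.

\begin{example}
{\rm
(The reflection $\tau$ with $c=2h$.) Set $e=(1,0,1)$, $u=(0,h,-k-2)$ and $v=2u+e$. Take
the wall constructed in section \ref{sec-proof-duality} for the vector $u$. Its lattice is
$H=\ZZ u+\ZZ e$, and $T$ is a shift of $\OO_S$. For $g$ large, the classes
\[
a_1=u+e,\qquad a_2=u-ke
\]
have positive square. Their pairings with $e$ are $k$ and $3k+2$. By Lemma
\ref{lemma-degree}, they are the classes of stable objects $A_1$ and $A_2$.

We have $\pair ve=2k+2>0$. From $v=a_1+ke+a_2$ and (W2), the class of any other stable
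spherical object also pairs positively with $v$. For a non-zero isotropic $w\in H$, we
have $\pair vw^2\ge|\operatorname{disc}H|>4$. By (W3), the wall is flopping for $v$.

Take $E=A_1\oplus T^{\oplus k}\oplus A_2$, with the summands oriented in this order, and
choose $\theta$ with $\theta(u)=1$ and $\theta(e)=-2$. The proper non-zero submodules of a
general $x\in C_\Omega$ have classes $a_1+je$. So $x$ is $\theta$-stable.

We apply Proposition \ref{prop-zero-sections}. Write an element of $PG$ as
$(1,\phi,\rho^{-1})$, with $\phi\in GL_k$. The equations are
\[
\rho K_2\phi-\phi^{-1}K_1=-2t,\qquad \tr(\phi^{-1}K_1)+c\rho=-t.
\]
Here $K_1,K_2\in GL_k$ and $c\in\CC$ are general; they are obtained by pairing the arrows
of $x$ with those of $y$. The solutions to be counted are those with $\phi^{-1}$,
$\rho\phi$ and $\rho$ small.

Put $N=\phi^{-1}K_1$. The first equation becomes $N^2-2tN=\rho K_2K_1$. It shows that
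$\rho\phi$ is small when $N$ is. It also shows that $N$ commutes with $K_2K_1$, whose
eigenvalues $\kappa_1,\dots,\kappa_k$ are general. So $N$ is diagonal in the same basis,
and its eigenvalues satisfy
\[
\xi_i^2-2t\xi_i=\kappa_i\rho,\qquad \xi_1+\dots+\xi_k+c\rho=-t.
\]

At $t=0$, the first $k$ equations define a curve with $2^{k-1}$ smooth branches through
the origin. The last equation is transversal to each branch. So for small $t\ne0$ there
are $2^{k-1}$ small solutions, counted with multiplicity. None has $\rho=0$, since then
$\sum\xi_i$ would be an even multiple of $t$. For general parameters they are distinct,
by generic smoothness. The coefficient is therefore $2^{k-1}$.
}
\end{example}

\begin{example}
{\rm
(Two isotropic classes.) Let $g\ge3$, $w_1=(0,0,-1)$ and $w_2=(g-1,h,1)$. These classes are
isotropic, with $\pair{w_1}{w_2}=g-1$. They span a primitive lattice $H$ with no class of
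square $-2$. Let $v=mw_1+nw_2$, with $m,n\ge2$ coprime. By (W3), a wall with lattice $H$ is
flopping, so Theorem \ref{thm-formula} gives the whole cycle $\Gamma$. The $w_i$ are
primitive generators of the two extremal rays of the effective cone. Hence all objects of
$\A$ with these classes are stable.

Choose $\theta(w_1)=-n$ and $\theta(w_2)=m$. For the type
$\gamma=((w_1,1^m),(w_2,1^n))$, the variety $Q_{P_\gamma}$ is the cone over the Segre
embedding of $\PP^{m-1}\times\PP^{n-1}$. Hence
\[
\nu(P_\gamma)=\binom{m+n-2}{m-1}.
\]

The same summands can also be arranged in the blocks
\[
(w_1,1^{m-1}),\ (w_2,1),\ (w_1,1),\ (w_2,1^{n-1}),
\]
and (\ref{eq-path}) still holds. Pair the first orientation with the opposite of the second.
We obtain a component of $M_+\times_{\bar M}M_-$ of dimension $\dim M_+$. Its coefficient in
$\Gamma$ is $0$, by Proposition \ref{prop-coefficients}.
}
\end{example}

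\begin{rem}\label{rem-scaling}
{\rm
Suppose that $E$ has just two non-isomorphic summands, both spherical, with arbitrary
multiplicities. The equations of Proposition \ref{prop-zero-sections} are then
\[
\sum_{j=1}^{n_{12}}x_j\phi_2^{-1}y_j\phi_1=t\theta(v_1),\qquad
\sum_{j=1}^{n_{12}}\phi_2^{-1}y_j\phi_1x_j=-t\theta(v_2),
\]
for general $x_j\in\Hom(V_2,V_1)$ and $y_j\in\Hom(V_1,V_2)$. The unknowns are
$\phi_i\in GL(V_i)$, up to a common scalar. Rescaling $\phi_1$ rescales $t$, so every solution
is counted. These are the complexified equations of operator scaling, and we know no closed
formula for the number of their solutions. A closed formula for $\Gamma^{\rm sph}$ on all
walls would have to supply one whenever the zero section is stable.
}
\end{rem}

\end{document}
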